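\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{The halved Einstein equation follows from the mass of a slice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Schmidt proposed to halve the curvature tensor, so that the field equation
$E_{ij}=4\pi G\,T_{ij}$ continues Poisson's equation without extra factors.
We ask which left-hand sides share one feature of Poisson's equation: the
total mass on a closed spacelike slice is fixed by the initial data of the
field. Smooth dependence on the metric is assumed, but not locality, a bound
on the order, a Lagrangian or conservation. There are three results.
1.~In every dimension such a left-hand side is a polynomial in the curvature
and its first derivative, and lies in a finite-dimensional space.
2.~In four dimensions this space has dimension seven, and we give a basis.
The Newtonian limit selects the halved Einstein tensor once either
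conservation or the absence of a length scale is required.
3.~For a conserved left-hand side, the mass involves at most $k$ time
derivatives if and only if the tensor is natural of order at most $k+1$.
This extends Lovelock's theorem and its recent third-order version to
operators that are not assumed to be local.
\end{abstract}

\section{Introduction}

Soon after 1915, Vermeil, Weyl and Cartan showed that a conserved symmetric
tensor which is covariant, of second order and linear in the second
derivatives of the metric is a combination of the metric and the Einstein
tensor. Such a theorem leaves a constant factor open. Schmidt [1] fixed it by
comparison with $\Delta\phi=4\pi G\rho$, where $4\pi$ is the area of the unit
sphere. He obtained
\begin{equation}
E_{ij}=4\pi G\,T_{ij},\qquad E_{00}=\Delta\phi\ \mbox{ for weak fields},
\label{half}
\end{equation}
where $E_{ij}$ is half the customary Einstein tensor, and concluded that the
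left-hand side is then unique. The corresponding constant in other dimensions
is computed in [2, 3].

This conclusion is as strong as the uniqueness theorem behind it.
Lovelock [4] removed the linearity assumption. Anderson and Pohjanpelto [5]
proved that conserved natural tensors of third order are locally variational.
These tensors have now been classified by Navarro and Navarro [6] and by Fox,
Navarro and Navarro [7]. Navarro and Sancho [8] replaced the bound on the
order by scale invariance. All these theorems start from a local and
identically conserved tensor. Another route, due to Hojman, Kucha\v r and
Teitelboim [9] and extended in [10], starts from a Hamiltonian formulation and
the closure of its constraint algebra.

Here we take the comparison with Poisson's equation one step further. In
Newton's theory the field at one instant tells how much mass is present at
that instant. We require only this of the relativistic equation, and only for
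the total mass: one number per slice shall be determined by the first and
second fundamental forms. Lovelock's hypotheses imply this requirement. We
show that the requirement alone implies locality, covariance and
polynomiality, and in four dimensions we find all its solutions.

Some tools are borrowed. Peetre's theorem [11] was applied to linearized
energy-momentum tensors in [12]. The repeated differentiation of a symbol
identity is the method of [4--6]. The cubic tensors of sct.~5 are obtained by
Urbantke's construction [13].

\section{The field equation -- right-hand side}

Let $S$ be a closed connected oriented manifold of dimension $n\ge2$, and let
${\cal M}=\mathbb R\times S$, with first coordinate $t$ increasing to the
future. Let ${\cal G}$ be the set of smooth metrics of signature
$(-+\dots+)$ on ${\cal M}$ for which $dt$ is timelike. A {\it slice} is a
spacelike graph $\Sigma=\{t=\psi(x)\}$, and $u$ is its future unit normal.
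Indices $i,j,k,l$ refer to space-time and $a,b,c,d$ to space. The scalar
product is written $\langle\ ,\ \rangle$, and $|\nu|=\sqrt{-\langle\nu,\nu\rangle}$
for timelike $\nu$.

A {\it left-hand side} is a map $L$ which assigns to each $g\in{\cal G}$ a
smooth symmetric tensor field $L^{ij}(g)$ on ${\cal M}$, and which is smooth
in the following sense. If $g_s$ is a smooth family with finitely many
parameters, independent of $s$ outside a compact set, then $L(g_s)$ is a
smooth family. The value of $L(g)$ at a point may depend on $g$ everywhere.

We call $L$ {\it conserved} if $\nabla_jL^{ij}=0$ for all $g$. We call it
{\it natural of order at most $r$} if its components are one and the same
smooth function of the $r$-jet of $g$, at the centre of every oriented and
time-oriented chart that is orthonormal there. Every jet of a Lorentz metric
occurs in ${\cal G}$, so the choice of a closed $S$ excludes no natural tensor.

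Let $\omega_n$ be the area of the unit sphere in $\mathbb R^n$. Following [1],
we write the field equation as $L^{ij}=\omega_nG\,T^{ij}$. The mass density
on a slice is $T(u,u)$, so the total mass is
\begin{equation}
m(g,\Sigma)=\frac1{\omega_nG}\int_\Sigma L^{ij}(g)\,u_iu_j\,dV .
\end{equation}
In Gaussian coordinates at $\Sigma$ the metric reads
$-d\tau^2+\gamma(\tau)$. The {\it data of order $k$} are the tensors
$\gamma,\partial_\tau\gamma,\dots,\partial_\tau^k\gamma$ at $\tau=0$. For
$k\ge1$ consider the condition

\medskip\noindent
$(I_k)$\quad {\it $m(g,\Sigma)=m(g',\Sigma')$ whenever an
orientation-preserving diffeomorphism $\Sigma\to\Sigma'$ carries the data of
order $k$ of $g$ into those of $g'$.}

\medskip\noindent
The requirement of the introduction is $(I_1)$. Nothing is assumed about the
way in which $m$ depends on the data.

A change of $g$ by $O(\tau^{k+1})$ leaves the data of order $k$ unchanged.
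Indeed, it changes the Christoffel symbols by $O(\tau^k)$, the normal
geodesics by $O(\tau^{k+2})$, and hence $\gamma(\tau)$ by $O(\tau^{k+1})$.

\section{Locality and order}

{\bf Theorem 1.} {\it A left-hand side satisfying $(I_k)$ is natural of order
at most $k+2$. A conserved left-hand side satisfies $(I_k)$ if and only if it
is natural of order at most $k+1$.}

\medskip
The proof uses three lemmas.

\medskip\noindent
{\bf Lemma 1.} {\it Let $D^{ij}$ be a smooth symmetric tensor field. If
$\int D(u,u)\,dV=0$ on all slices $C^1$-close to a slice $\Sigma$, then $D=0$
on $\Sigma$.}

\medskip\noindent
{\it Proof.} On the graph of $\psi$ the integrand is $\ell\,d^nx$, where
$$\ell=\sqrt{|\det g|}\;D(\nu,\nu)/|\nu|,\qquad \nu=dt-d\psi .$$
The second variation of $\int\ell\,d^nx$ vanishes. Test it on
$\varepsilon\chi((x-x_0)/\varepsilon)$, with $\chi$ compactly supported,
divide by $\varepsilon^n$ and let $\varepsilon\to0$. This gives
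$\ell^{ab}\int\chi_{,a}\chi_{,b}\,d^nx=0$, where $\ell^{ab}$ is the Hessian of
$\ell$ with respect to $d\psi$ at $x_0$. Hence $\ell^{ab}=0$.

This holds for all nearby slices through a given $p\in\Sigma$, so $\ell$ is
affine in $d\psi$ at $p$. By homogeneity, $D(\nu,\nu)=|\nu|\,\lambda(\nu)$ on
an open cone, with $\lambda$ linear. Since $|\nu|$ is not a rational function,
$\lambda=0$ and $D(p)=0$. \hfill$\Box$

\medskip
From now on assume $(I_k)$. For compactly supported $h$ put
$$A_gh=\frac d{ds}\Big|_{s=0}L(g+sh).$$
Smoothness in two parameters shows that $A_g$ is linear. It also gives
$\frac d{ds}L(g_s)=A_{g_s}\dot g_s$ for the families considered in sct.~2:
write $g_{s_0+s}=g_{s_0}+sh_s$ and use the family $g_{s_0}+sh_{s'}$.

\medskip\noindent
{\bf Lemma 2.} {\it If $g=g'$ near a slice, then $L(g)=L(g')$ on that slice.
Each $A_g$ is a differential operator of locally finite order.}

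\medskip\noindent
{\it Proof.} The first claim is Lemma 1 for $D=L(g)-L(g')$.

Let $h$ vanish near $p$. For every $q\ne p$ there is a slice through $p$ that
misses $q$. A partition of unity therefore splits $h$ into finitely many
terms, each vanishing near some slice through $p$. By the first claim
$(A_gh)(p)=0$. Thus $A_g$ does not enlarge supports. By Peetre's theorem [11],
a linear map on smooth compactly supported sections with this property is a
differential operator of locally finite order. \hfill$\Box$

\medskip
Suppose that $A_g$ has order at most $r\ge1$ near $p$. Fix a symmetric tensor
$e_{ij}$ at $p$, and let $\sigma^{ij}(\xi)$ be the symbol of order $r$ at $p$
applied to $e$. It is a homogeneous polynomial of degree $r$ in the covector
$\xi$. Write $\sigma_\xi(\nu,\mu)=\sigma^{ij}(\xi)\nu_i\mu_j$. If $L$ is
conserved, the highest derivatives in the linearized conservation law give
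\begin{equation}
\sigma^{ij}(\xi)\,\xi_j=0 . \label{cons}
\end{equation}

\noindent
{\bf Lemma 3.} {\it The order of $A_g$ is at most $k+2$, and at most $k+1$ if
$L$ is conserved. For non-null $\xi$, the symbol of order $k+2$ satisfies}
\begin{equation}
\sigma_\xi(\xi,\xi)=0,\qquad
\sigma_\xi(\mu,\mu)=0\ \mbox{ if }\ \langle\xi,\mu\rangle=0 . \label{top}
\end{equation}

\noindent
{\it Proof.} Let $r\ge k+2$. Take a unit covector $\nu$ at $p$ whose direction
is close to that of $dt$. By a linear change of $(t,x)$ choose coordinates
$(y^0,y)$, centred and orthonormal at $p$, with $dy^0=\nu$. Near $p$ the plane
$y^0=0$ is part of a slice. So is the hypersurface
$y^0=\varepsilon\chi(y/\varepsilon)$, if $\chi$ has compact support and small
gradient and $\varepsilon$ is small. For $w\in C_c^\infty(\mathbb R^{n+1})$ put
$$v=(y^0-\chi(y))^{k+1}w,\qquad
h=\varepsilon^r\,v(y^0/\varepsilon,y/\varepsilon)\,e .$$
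The metrics $g+sh$ have the same data of order $k$ on this hypersurface, so
$\int(A_gh)(u,u)\,dV=0$. Divide by $\varepsilon^n$ and let $\varepsilon\to0$:
\begin{equation}
\int\big(\sigma^{ij}(\partial)v\big)(\chi(y),y)\;\frac{N_iN_j}{|N|}\,d^ny=0,
\qquad N=dy^0-d\chi . \label{blow}
\end{equation}
For $\chi=0$ this reads $\sigma^{00}(\nu)\int\partial_0^rv(0,y)\,d^ny=0$, so
$\sigma^{00}(\nu)=0$. Consequently $\sigma^{00}(\partial)f$ has zero integral
over $y^0=0$ for every compactly supported $f$.

Now replace $\chi$ by $s\chi$ in (\ref{blow}) and differentiate at $s=0$. By
the last remark, the variation of $v$ contributes nothing. We integrate by
parts and use that $\chi$ is arbitrary. The result is
$$\big(\partial_0\sigma^{00}(\partial)+2\partial_a\sigma^{0a}(\partial)\big)
\big((y^0)^{k+1}w\big)=0\quad\mbox{on }y^0=0$$
for all $w$. Hence $\xi_0\sigma^{00}(\xi)+2\xi_a\sigma^{0a}(\xi)$ has degree
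at most $k$ in $\xi_0$. Up to sign, this polynomial is
$$W(\xi,\nu)=2\langle\nu,\nu\rangle\,\sigma_\xi(\nu,\xi)
-\langle\xi,\nu\rangle\,\sigma_\xi(\nu,\nu).$$
Put $X_+=\xi_i\,\partial/\partial\nu_i$ and
$X_-=\nu_i\,\partial/\partial\xi_i$. We have shown that $X_-^{k+1}W=0$ for
$\nu$ in an open cone, and therefore for all $\nu$.

The operators $X_\pm$ generate an action of $sl_2$ on the polynomials in
$(\xi,\nu)$ of a fixed total degree. The weight is the degree in $\xi$ minus
the degree in $\nu$, so $W$ has weight $r-2\ge k$. In an irreducible module of
highest weight $\lambda\ge r-2$, a nonzero vector of weight $r-2$ is killed by
$X_-^{k+1}$ only if $\lambda+r-2\le2k$. Hence $W=0$ if $r>k+2$. If $r=k+2$,
only $\lambda=r-2$ occurs, and $X_+W=0$.

In both cases $W(\xi,\mu+s\xi)$ is independent of $s$. For
$q=\langle\xi,\xi\rangle\ne0$ and $\langle\xi,\mu\rangle=0$ it equals
$$s^3q\,\sigma_\xi(\xi,\xi)
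+s\big(2\langle\mu,\mu\rangle\sigma_\xi(\xi,\xi)-q\,\sigma_\xi(\mu,\mu)\big)
+2\langle\mu,\mu\rangle\sigma_\xi(\mu,\xi).$$
This proves (\ref{top}). If $W=0$, or if (\ref{cons}) holds, then also
$\sigma_\xi(\mu,\xi)=0$, and so $\sigma=0$. The argument applies at every
point and to every $e$. Downward induction on $r$ gives the two bounds.
\hfill$\Box$

\medskip\noindent
{\it Proof of Theorem 1.} Let $r=k+2$, or $r=k+1$ in the conserved case.
Suppose that $g$ and $g'$ have the same $r$-jet at $p$. Described by lapse,
shift and spatial metric, ${\cal G}$ is a convex set. Interpolate these
variables with the weight $s\chi(t)$, where $\chi$ is a compactly supported
cut-off equal to one near $t(p)$. This gives a family $g_s$ with constant
$r$-jet at $p$, with $g_0=g$, and with $g_1=g'$ near the slice $t=t(p)$. By
Lemma 3, $L(g_s)(p)$ is constant. By Lemma 2, $L(g_1)(p)=L(g')(p)$. So
$L(g)(p)$ is a function of the $r$-jet, and it is smooth because $L$ is.

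Let $\theta$ be a compactly supported diffeomorphism, $C^1$-close to the
identity. It maps the slices of $\theta^*g$ near a level set of $t$ to slices
of $g$ with the same data. By $(I_k)$ and Lemma 1,
$L(\theta^*g)=\theta^*L(g)$.

Fix the $r$-jet $z$ at $0\in\mathbb R^{n+1}$ of a metric that is Minkowskian
at $0$. Consider the $(r+1)$-jets of oriented and time-oriented charts,
centred anywhere in ${\cal M}$, in which $z$ represents a metric with $dt$
timelike. They form a connected manifold, since they fibre with contractible
fibres over an $SO_0(1,n)$-bundle over the connected space of admissible
values of the metric. By the previous paragraph the components of $L$ at the
jet $z$ are locally constant on this manifold. Hence they are constant, and
$L$ is natural.

Conversely, let $L$ be conserved and natural of order at most $k+1$. In
Gaussian coordinates, the only argument of $L^{00}$ not fixed by the data of
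order $k$ is $\partial_\tau^{k+1}\gamma$. By (\ref{cons}) with $\xi=d\tau$,
$L^{00}$ does not depend on it. \hfill$\Box$

\section{The curvature tensor}

As in [1], $R_{ijkl}$ and its contractions have half their customary values.
We write ${\cal R}$ for the full curvature tensor, and ${\cal K}$ and
${\cal K}_1$ for the vector spaces of values of ${\cal R}$ and
$\nabla{\cal R}$. A change of $g_{ij,kl}$ by $e_{ij}\xi_k\xi_l$ changes
${\cal R}$ by
$$Z(\xi,e)_{ijkl}=\tfrac14\,(\xi_j\xi_ke_{il}+\xi_i\xi_le_{jk}
-\xi_j\xi_le_{ik}-\xi_i\xi_ke_{jl}).$$
The analogous change of the third derivatives changes $\nabla{\cal R}$ by
$\xi\otimes Z(\xi,e)$.

We use the following standard facts. The tensors $Z(\xi,e)$ span ${\cal K}$,
the tensors $\xi\otimes Z(\xi,e)$ span ${\cal K}_1$, and
$({\cal R},\nabla{\cal R})$ takes every value in ${\cal K}\times{\cal K}_1$.
The kernel of the linear map from second derivatives to ${\cal K}$ is spanned
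by the coordinate changes, that is, by the arrays $e_{ij}\xi_k\xi_l$ with
$e_{ij}=\xi_{(i}\eta_{j)}$.

For a simple two-form $\alpha_{ij}=\xi_{[i}\eta_{j]}$ write
$\alpha^2=\alpha\otimes\alpha=-Z(\xi,\eta\otimes\eta)$. These squares span
${\cal K}$. The covectors $\nu$ with $\nu\wedge\alpha=0$ form a line in
projective space, the {\it line of $\alpha$}. For every $\nu$ on this line,
$\alpha^2$ has the form $Z(\nu,e)$.

\medskip\noindent
{\bf Theorem 2.} {\it A left-hand side satisfying $(I_1)$ has the form
\begin{equation}
L^{ij}=J^{(i}({\cal R})[\nabla^{j)}{\cal R}]+P^{ij}({\cal R}), \label{form}
\end{equation}
where $J({\cal R})$ is a linear map from ${\cal K}$ to vectors. Both $J$ and
$P$ are Lorentz-covariant polynomials, with $\deg J\le n$ and
$\deg P<(n+1)(n+2)/2$. The derivative of $P$ satisfies
\begin{equation}
P'[\alpha^2](\nu,\nu)=0\quad\mbox{for $\nu$ on the line of $\alpha$}.
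\label{line}
\end{equation}
If the space-time dimension $n+1$ is even, then $J=0$.}

\medskip\noindent
{\it Proof.} By Theorem 1 and normal coordinates,
$L=F({\cal R},\nabla{\cal R})$ in oriented, time-oriented orthonormal frames,
where $F$ is smooth and $SO_0(1,n)$-covariant.

{\it Step 1: the form (\ref{form}).} The third-order symbol is the derivative
of $F$ along $\xi\otimes Z(\xi,e)$. By (\ref{top}) the polynomial
$\sigma_\xi(\nu,\nu)$ vanishes on the irreducible quadric
$\langle\xi,\nu\rangle=0$, so
$$\sigma_\xi(\nu,\nu)=\langle\xi,\nu\rangle\,\nu_iv^i(\xi,e),\qquad
\xi_iv^i=0 .$$
Here $v$ is quadratic in $\xi$, linear in $e$, and zero for
$e_{ij}=\xi_{(i}\eta_{j)}$. Hence $v=J[Z(\xi,e)]$ for a unique linear map $J$,
which depends smoothly on $({\cal R},\nabla{\cal R})$, and
\begin{equation}
\xi_iJ^i[Z(\xi,e)]=0,\qquad\mbox{hence}\qquad J^i[\nabla_i{\cal R}]=0 .
\label{J}
\end{equation}
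Let $\dot v$ be the derivative of $v$ along a second direction
$\xi'\otimes Z(\xi',e')$. The second derivative of $F$ is symmetric, so
$\langle\xi,\nu\rangle\,\nu_i\dot v^i$ is divisible by
$\langle\xi',\nu\rangle$. For generic $\xi,\xi'$ it follows that $\dot v$ is
parallel to $\xi'$, and then $\xi_i\dot v^i=0$ forces $\dot v=0$. Thus $J$ is
independent of $\nabla{\cal R}$. This gives (\ref{form}) with
$P({\cal R})=F({\cal R},0)$.

{\it Step 2: variation of the mass.} Let $\pi^j_i=\delta^j_i+u^ju_i$ be the
projection onto a slice. By (\ref{J}),
$$L(u,u)=\pi_i^j\,J^i[\nabla_j{\cal R}]+P(u,u).$$
Replace $g$ by $g+\frac s2(t-\psi)^2e$, where $e$ is now any compactly
supported symmetric tensor field. On the slice the metric and the connection
are unchanged, and ${\cal R}$ changes by $sZ$, where $Z=Z(dt-d\psi,e)$. Write
$J'[X;X']$ for the derivative of $J({\cal R})[X']$ along $X$. By $(I_1)$,
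$$\int_\Sigma\Big(\pi_i^jJ'^{\,i}[Z;\nabla_j{\cal R}]
+\pi_i^jJ^i[\nabla_jZ]+P'[Z](u,u)\Big)\,dV=0 .$$
By (\ref{J}) the vector $J[Z]$ is tangent to $\Sigma$. So
$\pi^j_i\nabla_j(J^i[Z])$ is a divergence on $\Sigma$ and has zero integral.
We subtract it. The remaining integrand contains no derivative of the
arbitrary field $e$, and so it vanishes pointwise:
\begin{equation}
\pi_i^j\big(J'^{\,i}[Z;\nabla_j{\cal R}]-J'^{\,i}[\nabla_j{\cal R};Z]\big)
+P'[Z](u,u)=0 . \label{EL}
\end{equation}
Since $\nabla{\cal R}$ is independent of ${\cal R}$, the two summands vanish
separately. The second gives (\ref{line}), first for timelike $\nu$ and then
as a polynomial identity.

{\it Step 3: polynomiality.} Take non-parallel timelike covectors $\nu,\xi$,
and put
$$D=J'[Z(\nu,e);Z(\xi,e')]-J'[Z(\xi,e');Z(\nu,e)].$$
Use the first summand of (\ref{EL}) with $u$ parallel to $\nu$ and
$\nabla{\cal R}=\xi\otimes Z(\xi,e')$. It says that the vector $D$ is
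annihilated by the part of $\xi$ orthogonal to $\nu$. Exchanging the roles, $D$
is also annihilated by the part of $\nu$ orthogonal to $\xi$. These two
covectors span the same plane as $\nu$ and $\xi$, so $\nu_iD^i=0$. By
(\ref{J}), $\nu$ annihilates the second term of $D$, and hence also the first.
This is a polynomial identity, so
$$\nu_i\,J'^{\,i}[Z(\nu,e);X]=0\qquad
\mbox{for all $\nu$, $e$ and $X\in{\cal K}$}.$$
The derivative of $J$ along $Z(\nu_0,e_0),\dots,Z(\nu_n,e_n)$ is therefore
annihilated by all of $\nu_0,\dots,\nu_n$. It vanishes when they form a basis,
and by continuity always. Hence $J$ is a polynomial of degree at most $n$.

In the same way, (\ref{line}) shows:
\begin{equation}
\mbox{the quadratic form $P^{(d)}[\alpha_1^2,\dots,\alpha_d^2]$ vanishes on
the lines of $\alpha_1,\dots,\alpha_d$}. \label{lines}
\end{equation}
No quadric contains $(n+1)(n+2)/2$ generic points. This gives the bound on
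$\deg P$.

Finally, a polynomial covariant of $SO_0(1,n)$ extends to a covariant of the
connected group $SO(n+1,\mathbb C)$. For even $n+1$ this group contains $-1$,
which fixes ${\cal K}$ and reverses vectors. So $J=0$. \hfill$\Box$

\medskip
The first term of (\ref{form}) does occur in five space-time dimensions. Let
$V^i$ be the vector dual to the Pontryagin four-form, and put
$L^{ij}=\nabla^{(i}V^{j)}$. Since $\nabla_iV^i=0$, the density $L(u,u)$ is a
divergence on the slice plus a multiple of the mean curvature times $V^iu_i$.
By the equations of Gauss and Codazzi, $V^iu_i$ is fixed by the data of order
one. So $(I_1)$ holds.

\section{The field equation -- left-hand side}

Let $n=3$, and let $E_{ij}=R_{ij}-\frac12Rg_{ij}$ be the halved Einstein
tensor. In an oriented orthonormal frame with time axis $u$ put
$$M_{ab}=\tfrac14\,\epsilon_{acd}\,\epsilon_{bc'd'}R_{cdc'd'},\qquad
B_{ab}=\tfrac12\,\epsilon_{bcd}R_{0acd},\qquad j_a=\epsilon_{abc}B_{bc}.$$
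The symmetric matrix $M$, the trace-free matrix $B$ and the symmetric matrix
$R_{0a0b}$ are the $6+8+6$ independent components of ${\cal R}$. By the
equations of Gauss and Codazzi, $M$ and $B$ are fixed by the data of order
one. Contraction gives
\begin{equation}
R_{00}=R_{0a0a},\qquad R_{0a}=j_a,\qquad
R_{ab}=\delta_{ab}\,{\rm tr}\,M-M_{ab}-R_{0a0b} . \label{ric}
\end{equation}

Let $*\alpha^{ij}=\frac12\epsilon^{ijkl}\alpha_{kl}$, with
$\epsilon^{0123}=1$. Following [13], three two-forms define the quadratic form
$$Q(\alpha_1,\alpha_2,\alpha_3)(\nu,\nu)
=\nu_i\,(*\alpha_1)^{ik}(\alpha_2)_{kl}(*\alpha_3)^{lj}\,\nu_j .$$
For $\nu=(1,0,0,0)$ its value is the determinant of the matrix
$(*\alpha_a)^{0b}$. The construction is $SL(4)$-covariant. Hence $Q$ is
alternating in the three forms, and it vanishes at $\nu$ whenever some
$\nu\wedge\alpha_a=0$.

The three complex curvature forms
$\Omega^a_{ij}=\frac12\epsilon_{abc}R_{bcij}+{\rm i}\,R_{0aij}$ are rotated by
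$SO(3,\mathbb C)$ under a change of frame. Therefore
$$Y^{ij}=\sum_a(*\Omega^a)^{ik}(*\Omega^a)^j{}_k,\qquad
U=Q(\Omega^1,\Omega^2,\Omega^3)$$
are complex natural symmetric tensors, of degrees two and three in the
curvature.

\medskip\noindent
{\bf Theorem 3.} {\it In four space-time dimensions, the left-hand sides
satisfying $(I_1)$ are exactly
\begin{align}
L^{ij}={}&c_0\,g^{ij}+c_1E^{ij}+c_2\,E^{ik}E^j{}_k
+c_3\,{\rm Re}\,Y^{ij}+c_4\,{\rm Im}\,Y^{ij}\nonumber\\
&+c_5\,{\rm Re}\,U^{ij}+c_6\,{\rm Im}\,U^{ij} \label{seven}
\end{align}
with real constants $c_0,\dots,c_6$. The seven tensors are linearly
independent.}

\medskip\noindent
{\it Proof.} We have $(*\Omega^a)^{0b}=M_{ab}+{\rm i}B_{ab}$. With
(\ref{ric}) this gives
\begin{align}
E^{00}&={\rm tr}\,M, & E^{0k}E^0{}_k&=-({\rm tr}\,M)^2+|j|^2,\nonumber\\
U^{00}&=\det(M+{\rm i}B), &
Y^{00}&={\rm tr}\,M^2-{\rm tr}\,BB^T+2{\rm i}\,{\rm tr}\,MB . \label{dens}
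\end{align}
So the seven mass densities are linearly independent functions of $M$ and
$B$, and (\ref{seven}) satisfies $(I_1)$.

Conversely, assume $(I_1)$. By Theorem 2, $L=P({\cal R})$ is a polynomial
satisfying (\ref{line}), and so is each of its homogeneous parts. By
(\ref{line}), $P^{00}$ does not depend on $R_{0a0b}$. By covariance the
function $P^{00}(M,B)$ determines $P$. We treat each degree $d$ separately.

{\it Degrees 0 and 1.} The function $P^{00}$ is invariant under rotations. So
it is a constant or a multiple of ${\rm tr}\,M$. This gives $g$ and $E$.

{\it Degree 2.} The two halves of the Weyl tensor $C$, the trace-free Ricci
tensor $\Phi$ and the scalar $R$ have spins $(2,0)$, $(0,2)$, $(1,1)$ and
$(0,0)$. A symmetric tensor has spins $(1,1)$ and $(0,0)$. The
Clebsch--Gordan rule therefore leaves eight quadratic covariants. They are
$g^{ij}$ times $R^2$, $\Phi\cdot\Phi$, $C\cdot C$ or $C\cdot{*C}$, and
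$$R\,\Phi^{ij},\qquad \Phi^{ik}\Phi^j{}_k,\qquad C^{ikjl}\Phi_{kl},\qquad
{*C}^{ikjl}\Phi_{kl}.$$
To compute $P^{00}$ we are free to choose $R_{0a0b}=-M_{ab}$. By (\ref{ric}),
$R=4\,{\rm tr}\,M$, and the only components of $\Phi$ are $\Phi_{0a}=j_a$.
Hence the three covariants linear in $\Phi$ have zero $00$-component. The two
covariants quadratic in $\Phi$ give multiples of $|j|^2$.

Up to sign, the electric and magnetic parts of $C$ are now the trace-free part
$M_0$ of $M$ and the symmetric part $B_s$ of $B$. So $C\cdot C$ and
$C\cdot{*C}$ are multiples of
$${\rm tr}\,M_0^2-{\rm tr}\,B_s^2
={\rm Re}\,Y^{00}-\tfrac13({\rm tr}\,M)^2+\tfrac12|j|^2,\qquad
{\rm tr}\,M_0B_s=\tfrac12\,{\rm Im}\,Y^{00}.$$
After subtracting a combination of the three quadratic tensors in
(\ref{seven}), we are left with $P^{00}=c\,({\rm tr}\,M)^2$. By covariance,
$$-\langle\nu,\nu\rangle\,P(\nu,\nu)=c\,E(\nu,\nu)^2$$
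for timelike $\nu$, and so for all $\nu$. A null $\nu$ with $E(\nu,\nu)\ne0$
shows that $c=0$.

{\it Degree 3.} Three pairwise skew lines in projective three-space lie on
exactly one quadric. By (\ref{lines}),
$$P'''[\alpha_1^2,\alpha_2^2,\alpha_3^2]
=\lambda\;Q(\alpha_1,\alpha_2,\alpha_3),$$
where $\lambda$ is a rational function of the six covectors $\xi_a,\eta_a$
that define the $\alpha_a$.

The ten coefficients of $Q$ are linear in each of these covectors. Their
greatest common divisor thus has degree 0 or 1 in each. Exchanging $\xi_a$
with $\eta_a$, or permuting the $\alpha_a$, changes $Q$ only by a sign. So the
six degrees are equal. If they were 1, then $Q$ would be a scalar multiple of
one fixed quadric, which would contain a generic line. This is impossible, so
the coefficients of $Q$ are coprime, and $\lambda$ is a polynomial.

Comparing degrees and symmetries, we see that $\lambda$ is a
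Lorentz-invariant alternating trilinear form on two-forms. It determines $P$.
The complex two-forms split as $\Lambda_+\oplus\Lambda_-$, and each summand is
rotated by its own $SO(3,\mathbb C)$. The invariant alternating trilinear forms
are spanned by the two determinants. So the space of solutions of degree 3 has
dimension at most two, and ${\rm Re}\,U$ and ${\rm Im}\,U$ span it.

{\it Degrees $d\ge4$.} Four generic lines lie on no quadric. By (\ref{lines}),
$P^{(4)}=0$. \hfill$\Box$

\medskip
We now add the normalization of [1]. For $n\ge3$ we say that a natural $L$ has
the {\it Newtonian limit} if
$L_{00}=\varepsilon\Delta\phi+O(\varepsilon^2)$ for the metrics
\begin{equation}
ds^2=-(1+2\varepsilon\phi)\,dt^2
+\Big(1-\frac{2\varepsilon\phi}{n-2}\Big)\,d{\bf x}^2,\qquad
\phi=\phi({\bf x}). \label{newton}
\end{equation}
For these metrics
$E_{00}=\frac{n-1}{2(n-2)}\,\varepsilon\Delta\phi+O(\varepsilon^2)$,
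cf.~[2, 3].

\medskip\noindent
{\bf Corollary 1.} {\it Let $n=3$, and let $L$ satisfy $(I_1)$ and have the
Newtonian limit. Then each of the following conditions implies the other two,
and implies that the field equation is (\ref{half}):

(a) $L$ is conserved;

(b) along each slice the vector $L^{ij}u_j$ is unaffected by changes of $g$ of
order $\tau^2$;

(c) $L$ contains no length scale, that is, $L_{ij}(\lambda^2g)=L_{ij}(g)$ for
constant $\lambda>0$.}

\medskip\noindent
{\it Proof.} The Newtonian limit gives $c_0=0$ and $c_1=1$ in (\ref{seven}).
Each of (a) and (b) gives $P'[\alpha^2]^{ij}\nu_j=0$ for $\nu$ on the line of
$\alpha$; for (a) this is (\ref{cons}). Two skew lines span the whole space,
so $P''=0$. In case (c), a term of degree $d$ is multiplied by
$\lambda^{2-2d}$, so only $d=1$ remains. In all cases $L=E$, and $E$ has all
three properties. \hfill$\Box$

\medskip
For the last statement we quote two classifications of symmetric conserved
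tensors that are natural under orientation-preserving local diffeomorphisms.
At order at most two, a basis is given by the Lovelock tensors of degrees $d$
with $0\le2d\le n$; see [4] and [6, Prop.~2.3]. At order at most three, a basis
is given in [7, Thm.~A]. In four dimensions it consists of $g$, $E$ and the
variational derivative $H$ of Lovelock's parity-odd cubic
${\rm tr}\,(*{\cal R})^3$ [6, Thm.~B].

\medskip\noindent
{\bf Corollary 2.} {\it Let $n\ge3$, and let $L$ be a conserved left-hand side.

(a) If $L$ satisfies $(I_1)$, it is a combination of Lovelock tensors. If it
also has the Newtonian limit, the field equation is
$$\frac{2(n-2)}{n-1}\,E_{ij}+(\mbox{Lovelock tensors of degree}\ge2)
=\omega_nG\,T_{ij}.$$

(b) If $L$ satisfies $(I_2)$, it is natural of order at most three. If this
natural tensor does not depend on the time orientation, it lies in the span of
the basis of {\rm [7]}; for $n=3$ it is a combination of $g$, $E$ and $H$.}

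\medskip\noindent
{\it Proof.} In (a), $L$ has order at most two by Theorem 1. It is polynomial
by Theorem 2, and so covariant under all of $SO(1,n)$. Lovelock's theorem
applies, and (\ref{newton}) fixes the terms of degrees 0 and 1. Part (b) is
Theorem 1 followed by the quoted classification. \hfill$\Box$

\section{Summary}

The uniqueness of the halved equation $E_{ij}=4\pi G\,T_{ij}$ does not have to
rest on assumptions about locality and differential order. Both follow once
the total mass of a slice is fixed by its initial data. In four dimensions
this leaves the seven constants of (\ref{seven}). The Newtonian limit fixes
two of them, and the absence of a length scale removes the other five.
Conservation of energy and momentum is then a consequence. So is the fact,
seen in (\ref{dens}), that the initial data fix the mass density at each point
and not only its integral.

Three remarks mark the limits of these results.

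1. A condition such as (a), (b) or (c) is needed in Corollary 1. For all values
of $c_2,\dots,c_6$, the tensor (\ref{seven}) with $c_0=0$ and $c_1=1$
satisfies $(I_1)$ and has the Newtonian limit.

2. In the conserved case $(I_1)$ cannot be weakened to $(I_2)$. The tensor
$E+cH$ is conserved and satisfies $(I_2)$ by Theorem 1. It has the Newtonian
limit, because $H$ comes from a cubic Lagrangian.

3. In more than four dimensions and without conservation, Theorem 2 shows that
only finitely many constants remain. We have not determined a basis there.

\bigskip\noindent
{\Large\bf References}

\medskip\noindent
[1] Schmidt, H.-J. (1996). The Einstein equation should be divided by two.
arXiv:gr-qc/9608028.

\noindent
[2] Mansouri, R., Nayeri, A. (1996). Gravitational coupling constant in higher
dimensions. arXiv:gr-qc/9609061.

\noindent
[3] Robinson, S. P. (2006). Normalization conventions for Newton's constant
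and the Planck scale in arbitrary spacetime dimension. arXiv:gr-qc/0609060.

\noindent
[4] Lovelock, D. (1971). {\it J. Math. Phys.} {\bf 12}, 498.

\noindent
[5] Anderson, I. M., Pohjanpelto, J. (2012). Variational principles for
natural divergence-free tensors in metric field theories. arXiv:1202.5811.

\noindent
[6] Navarro, A., Navarro, J. (2026). Lovelock's theorem at third order.
arXiv:2612.24992.

\noindent
[7] Fox, D. J. F., Navarro Garmendia, A., Navarro Garmendia, J. (2026).
Third-order symmetric divergence-free two-tensors of pseudo-Riemannian
metrics. arXiv:2612.48221.

\noindent
[8] Navarro, J., Sancho, J. B. (2007). On the naturalness of Einstein's
equation. arXiv:0709.1928.

\noindent
[9] Hojman, S. A., Kucha\v r, K., Teitelboim, C. (1976). {\it Ann. Phys.}
{\bf 96}, 88.

\noindent
[10] Gomes, H., Shyam, V. (2016). Extending the rigidity of general
relativity. arXiv:1608.08236.

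\noindent
[11] Peetre, J. (1960). {\it Math. Scand.} {\bf 8}, 116. See also
Kol\'a\v r, I., Michor, P. W., Slov\'ak, J. (1993). {\it Natural Operations in
Differential Geometry} (Springer, Berlin), sct.~19.

\noindent
[12] Hoang, V. (2024). Causal energy-momentum tensors and relativistic fluids.
arXiv:2405.13909.

\noindent
[13] Urbantke, H. (1984). {\it J. Math. Phys.} {\bf 25}, 2321.

\end{document}
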